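# The universal $R$-matrix of $U_h(D(2,1,x))$ by skew derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short self-contained proof of the product formula for the universal $R$-matrix of the quantized Lie superalgebra $D(2,1,x)$, for every complex $x\neq0,-1$. The quantum double is replaced by a computation with two consecutive root vectors.

*Keywords:* quantum supergroup, universal $R$-matrix, skew derivation, Lie superalgebra.

## Introduction

A universal $R$-matrix on a quantum group provides solutions of the Yang–Baxter equation, and through them invariants of links. For a semisimple Lie algebra it is an ordered product of $q$-exponentials, one for each positive root, times a Cartan factor.

Among the simple Lie superalgebras classified by Kac is the one-parameter family $D_x=D(2,1,x)$. The main theorem of Thys [Th], restated below as Theorem 1.1, is the product formula for its quantization. His proof constructs a Hopf pairing and a quantum double, computes the commutation relations and coproducts of the root vectors, and deduces that the ordered monomials are orthogonal. He then applies the formula at $x=1$ to a link invariant; we do not revisit that application.

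Several general methods lead to such formulas. Khoroshkin and Tolstoy [KT] combine calculations in rank two with the combinatorics of root systems. Yamane [Y] uses the double and proves orthogonality case by case. Angiono and Yamane [AY] use the Weyl groupoid and coideal subalgebras. Clark, Hill and Wang [CHW] prove orthogonality by means of quantum shuffles and Lyndon words.

Our method rests on one observation. When a generator $E_i$ is moved to its place in an ordered monomial, each root vector that it crosses either $q$-commutes with it or is turned into the *next* root vector. The skew derivation $\partial_i$ makes the same steps backwards. So nothing ever has to be reordered, and both operators are given by one computation with two factors. We then declare the ordered monomials to be orthogonal and read off that the two operators are adjoint. The axioms of an $R$-matrix follow by transposition.

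The argument is particular to $D_x$. It needs no double, no prior construction of a pairing, no coproducts of nonsimple root vectors and no full table of commutators. The Poincaré–Birkhoff–Witt basis is obtained on the way, and nothing is assumed beyond the definition of the Hopf superalgebra.

Some ingredients are borrowed. Skew derivations, and their adjointness to multiplication, come from Kashiwara [Ka] and Lusztig [L]. Moving a generator across an ordered product by rank two identities is in the spirit of [KT]. The passage from dual bases to an $R$-matrix in §3 follows Tanisaki [Ta] and [L, Chapter 4]. The commutation relations in Lemma 2.1 are among those of [Th], where the vanishing squares are credited to Zou. We prove everything that we use.

The theorem is stated in §1. In §2 we construct the basis and the bilinear form, and in §3 we verify the axioms.

## 1. Statement of the main theorem

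### 1.1. Braided Hopf superalgebras

We work over $\mathbb C[[h]]$ and write $\hat\otimes$ for the $h$-adically completed tensor product. The parity of $a$ is $|a|$, and $[\,,]$ is the supercommutator. The sign rules are
$$(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb',\qquad \tau(a\otimes b)=(-1)^{|a||b|}b\otimes a .$$
A *universal $R$-matrix* for a topological Hopf superalgebra $U$ is an even invertible element $R\in U\hat\otimes U$ such that
$$R\,\Delta(a)=\tau\Delta(a)\,R\qquad(a\in U),\tag{1.1}$$
$$(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}.\tag{1.2}$$

### 1.2. The root system of $D_x$

Let $x\in\mathbb C\setminus\{0,-1\}$ and
$$A=(a_{ij})=\begin{pmatrix}0&1&x\\-1&2&0\\-1&0&2\end{pmatrix},\qquad(d_1,d_2,d_3)=(-1,1,x).$$
The lattice $Q$ with basis $\alpha_1,\alpha_2,\alpha_3$ carries the symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $Q_+=\sum\mathbb N\alpha_i$. The parity $|\nu|$ of $\nu=\sum\nu_i\alpha_i$ is that of $\nu_1$. The positive roots are ordered as follows:
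$$\beta_1=\alpha_3,\quad\beta_2=\alpha_1+\alpha_3,\quad\beta_3=\alpha_1+\alpha_2+\alpha_3,\quad\beta_4=2\alpha_1+\alpha_2+\alpha_3,$$
$$\beta_5=\alpha_1,\quad\beta_6=\alpha_1+\alpha_2,\quad\beta_7=\alpha_2 .$$
The numbers $c_s=(\beta_s,\beta_s)$ are $c_1=2x$, $c_4=-2-2x$, $c_7=2$, and $c_s=0$ for the odd roots $s=2,3,5,6$. We set
$$q=e^{h/2},\qquad q_i=q^{d_i},\qquad\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{(\mu,\nu)}.$$
Thus $\chi$ is a symmetric bicharacter, and $\chi(\beta_s,\beta_s)=-1$ when $\beta_s$ is odd.

### 1.3. The quantization $U_h(D_x)$

The superalgebra $U=U_h(D_x)$ is topologically generated by $E_i,F_i,H_i$ ($i=1,2,3$), of which only $E_1,F_1$ are odd. With $K_i=q^{d_iH_i}$, the relations are
$$[H_i,H_j]=0,\quad[H_i,E_j]=a_{ij}E_j,\quad[H_i,F_j]=-a_{ij}F_j,\quad[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
together with the Serre relations, imposed both for $e_i=E_i$ and for $e_i=F_i$:
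$$e_1^2=0,\qquad e_2e_3=e_3e_2,\qquad e_i^2e_1-(q_i+q_i^{-1})e_ie_1e_i+e_1e_i^2=0\quad(i=2,3).\tag{1.3}$$
It is a topological Hopf superalgebra in which the $H_i$ are primitive and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$

If $y$ is a polynomial of weight $\nu$ in the $E_j$ (resp. of weight $-\nu$ in the $F_j$), the adjoint actions of [Th] are given by
$$\mathrm{ad}_+E_i(y)=E_iy-\chi(\alpha_i,\nu)\,yE_i,\qquad\text{resp.}\quad\mathrm{ad}_-F_i(y)=F_iy-\chi(\alpha_i,\nu)\,yF_i .$$
The root vectors are $E_{\beta_1}=E_3$, $E_{\beta_5}=E_1$, $E_{\beta_7}=E_2$ and
$$E_{\beta_2}=\mathrm{ad}_+E_1(E_{\beta_1}),\quad E_{\beta_3}=\mathrm{ad}_+E_2(E_{\beta_2}),\quad E_{\beta_4}=\mathrm{ad}_+E_1(E_{\beta_3}),\quad E_{\beta_6}=\mathrm{ad}_+E_2(E_{\beta_5}).$$
The $F_{\beta_s}$ are defined in the same way with $F_i$ and $\mathrm{ad}_-$.

### 1.4. Main result

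Write $\{a\}=q^a-q^{-a}$ and put
$$\varphi_1=-\frac1{\{x\}},\quad\varphi_2=\frac{q^{-x}}{\{1\}},\quad\varphi_3=-\frac{q^{-1-x}}{\{1\}},\quad\varphi_4=-\frac{q^{-2-2x}\{1+x\}}{\{1\}^2},$$
$$\varphi_5=\varphi_7=-\frac1{\{1\}},\quad\varphi_6=\frac{q^{-1}}{\{1\}}.$$
Let $(n)_s=(q^{nc_s}-1)/(q^{c_s}-1)$ if $c_s\ne0$, and $(n)_s=1$ otherwise. Set
$$(n)_s!=(1)_s\cdots(n)_s,\qquad\exp_s(a\otimes b)=\sum_{n\ge0}\frac{a^n\otimes b^n}{(n)_s!},$$
$$B=(b_{ij})=-\frac1{2(1+x)}\begin{pmatrix}-4&2&2x\\2&x&-x\\2x&-x&x\end{pmatrix}.$$

**Theorem 1.1** ([Th]). *For every $x\neq0,-1$, the element*
$$R=\exp_1\Big(\frac{E_{\beta_1}\otimes F_{\beta_1}}{\varphi_1}\Big)\cdots\exp_7\Big(\frac{E_{\beta_7}\otimes F_{\beta_7}}{\varphi_7}\Big)\exp\Big(\frac h2\sum_{i,j}b_{ij}H_i\otimes H_j\Big)$$
*of $U\hat\otimes U$ is a universal $R$-matrix for $U_h(D_x)$.*

Each $\varphi_s^{-1}$ lies in $h\,\mathbb C[[h]]$ and each $(n)_s!$ is a unit. Hence $R$ is well defined, even, and congruent to $1$ modulo $h$, so it is invertible. We prove (1.1) and (1.2) in §3.2.

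## 2. Construction of a bilinear form

In this section we work in the $\mathbb C[[h]]$-algebra $V$, not completed, with generators $e_1,e_2,e_3$ and relations (1.3). It is graded by $Q_+$, with $e_i$ of weight $\alpha_i$. Inside $\chi$ or $|\cdot|$, a homogeneous element stands for its weight.

### 2.1. Technical preliminaries

On the free algebra on the $e_i$, put
$$\sigma_i(y)=\chi(\alpha_i,y)\,y,\qquad\mathrm{ad}_i(y)=e_iy-\sigma_i(y)e_i .$$
The operator $D=\mathrm{ad}_i$ satisfies the Leibniz rule
$$D(yz)=D(y)z+\sigma_i(y)D(z).\tag{2.1}$$
Let $\partial_i$ be the linear operator satisfying the same rule and $\partial_i(e_j)=\delta_{ij}$. Expanding $\partial_j(e_iy-\sigma_i(y)e_i)$ gives
$$\partial_j\,\mathrm{ad}_i=\chi(\alpha_i,\alpha_j)\,\mathrm{ad}_i\,\partial_j+\delta_{ij}(1-\sigma_i^2).\tag{2.2}$$
The relations (1.3) say that $e_1^2$, $\mathrm{ad}_2e_3$ and $\mathrm{ad}_i^2e_1$ ($i=2,3$) vanish. Every $\partial_j$ kills these elements. Indeed $\sigma_1e_1=-e_1$, $\sigma_2e_3=e_3$, and by (2.2)
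$$\partial_j\,\mathrm{ad}_i^2e_1=\delta_{ij}\big(q_i^2(1-q_i^{-2})+1-q_i^2\big)\,\mathrm{ad}_ie_1=0 .$$
So all these operators act on $V$.

Define $u_s\in V$, of weight $\beta_s$, by the following diagram, in which $a\xrightarrow{\,i\,}b$ means $b=\mathrm{ad}_ia$:
$$e_3=u_1\xrightarrow{\,1\,}u_2\xrightarrow{\,2\,}u_3\xrightarrow{\,1\,}u_4,\qquad e_1=u_5\xrightarrow{\,2\,}u_6,\qquad e_2=u_7 .$$
From now on, *arrow* means one of these four. To the arrow $u_{s-1}\xrightarrow{\,i\,}u_s$ we attach the scalar $\lambda_s=1-\chi(\alpha_i,\beta_{s-1})^2$. Thus
$$\lambda_2=1-q^{-2x},\qquad\lambda_3=\lambda_6=1-q^{-2},\qquad\lambda_4=1-q^{-2-2x},$$
and these are nonzero because $x\ne0,-1$.

**Lemma 2.1.** *We have $u_s^2=0$ when $\beta_s$ is odd, and $\mathrm{ad}_2u_1=\mathrm{ad}_2u_4=0$. For each arrow $a=u_{s-1}\xrightarrow{\,i\,}b=u_s$,*
$$\mathrm{ad}_ib=0,\qquad ba=\chi(a,b)\,ab,\qquad\partial_jb=\delta_{ij}\lambda_s\,a.\tag{2.3}$$

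*Proof.* Since $\mathrm{ad}_1^2y=e_1^2y-\sigma_1^2(y)e_1^2=0$, the operator $\mathrm{ad}_1$ kills $u_2$ and $u_4$. The equalities $\mathrm{ad}_2u_1=\mathrm{ad}_2u_6=0$ are Serre relations. Applying $\mathrm{ad}_2$ once and then twice to $u_2=e_1e_3-q^{-x}e_3e_1$, we get
$$u_3=u_6e_3-q^{-x}e_3u_6,\qquad\mathrm{ad}_2u_3=0 .$$
This proves the first formula of (2.3).

Next, applying $\mathrm{ad}_i$ to a relation carries it along the arrow $a\xrightarrow{\,i\,}b$, in two ways.

- If $a$ is odd and $a^2=0$, we get $ba=-\chi(\alpha_i,a)\,ab=\chi(a,b)\,ab$.
- If $b$ is odd and $ba=\chi(a,b)\,ab$, we get $\big(\chi(\alpha_i,b)-\chi(a,b)\big)b^2=0$. The two scalars have constant terms $\pm1$ and product $\chi(b,b)=-1$. Their difference is therefore a unit, and $b^2=0$.

Start from the Serre relations $u_2u_1=q^xu_1u_2$ and $u_5^2=0$, and use these two rules alternately along each chain. This gives all the squares and the second formula of (2.3). It follows that
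$$\mathrm{ad}_2u_4=\mathrm{ad}_2(e_1u_3+q^{-1-x}u_3e_1)=u_6u_3+q^{-x}u_3u_6=u_6^2e_3-q^{-2x}e_3u_6^2=0 .$$

By (2.2), the last formula of (2.3) holds as soon as $\mathrm{ad}_i\partial_ja=0$. For $a=u_1,u_5$, the element $\partial_ja$ is a scalar. For $a=u_2,u_3$ we argue in this order, using $\mathrm{ad}_2u_1=0$ and $\mathrm{ad}_1u_2=0$ respectively. ∎

In particular, $\partial_iu_s=0$ unless $u_s$ is $e_i$ or the head of an arrow labelled $i$.

### 2.2. Ordered monomials

An *ordered monomial* is a product $u_1^{m_1}\cdots u_7^{m_7}$ with $m_s\le1$ when $\beta_s$ is odd.

Consider an arrow $a=u_{s-1}\xrightarrow{\,i\,}b=u_s$, and put $t=\chi(\alpha_i,a)$. We have $\mathrm{ad}_ib=\partial_ia=0$, and (2.1), (2.3) give
$$\mathrm{ad}_i(a^{m+1})=\sum_{l=0}^mt^la^lba^{m-l}=t^m\sum_{l=0}^m\chi(a,a)^{m-l}\,a^mb,$$
$$\partial_i(b^{n+1})=\lambda_s\sum_{l=0}^n\chi(\alpha_i,b)^lb^lab^{n-l}=\lambda_s\sum_{l=0}^n\chi(b,b)^l\,ab^n .$$
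Hence, on ordered monomials in $a$ and $b$,
$$\begin{aligned}\mathrm{ad}_i(a^{m+1}b^n)&=t^m(m+1)_{s-1}\,a^mb^{n+1},&\mathrm{ad}_i(b^n)&=0,\\ \partial_i(a^mb^{n+1})&=\lambda_st^m(n+1)_s\,a^{m+1}b^n,&\partial_i(a^m)&=0.\end{aligned}\tag{2.4}$$

Now fix $i$, and let $p$ be the index with $u_p=e_i$. Group the root vectors that precede $u_p$ into blocks:

| $i$ | blocks | $u_p$ | tail |
|---|---|---|---|
| $1$ | $(u_1,u_2),\ (u_3,u_4)$ | $u_5$ | $u_6,u_7$ |
| $2$ | $(u_1),\ (u_2,u_3),\ (u_4),\ (u_5,u_6)$ | $u_7$ | none |
| $3$ | none | $u_1$ | $u_2,\dots,u_7$ |

The blocks of length two are the arrows labelled $i$. The blocks of length one are killed by $\mathrm{ad}_i$ and by $\partial_i$. The tail is killed by $\partial_i$.

Write an ordered monomial as $y\,e_i^n z$, where $y=y_1\cdots y_k$ has one factor for each block and $z$ comes from the tail. Since $e_iy=\mathrm{ad}_i(y)+\sigma_i(y)e_i$, the Leibniz rule gives
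$$e_i\cdot ye_i^nz=\sum_{l=1}^k\sigma_i(y_1\cdots y_{l-1})\,\mathrm{ad}_i(y_l)\,y_{l+1}\cdots y_k\,e_i^nz+\sigma_i(y)\,e_i^{n+1}z,\tag{2.5}$$
$$\partial_i(ye_i^nz)=\sum_{l=1}^k\sigma_i(y_1\cdots y_{l-1})\,\partial_i(y_l)\,y_{l+1}\cdots y_k\,e_i^nz+(n)_p\,\sigma_i(y)\,e_i^{n-1}z.\tag{2.6}$$
The last term of (2.6) is omitted when $n=0$. By (2.4) and the vanishing of the odd squares, every term on the right is zero or a multiple of an ordered monomial.

**Proposition 2.2.** *The ordered monomials form a basis of $V$ over $\mathbb C[[h]]$.*

*Proof.* By (2.5), their span is a left ideal containing $1$.

Suppose that there is a nontrivial linear relation among ordered monomials of weight $\nu$, and choose one with $\nu_1+\nu_2+\nu_3$ minimal. Clearly $\nu\ne0$. Let $s$ be the least index such that $u_s$ occurs in the relation. Write its monomials as $u_s^nw$, where $w$ involves only larger indices.

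If $u_s=e_i$, then $\partial_i(u_s^nw)=(n)_s\,u_s^{n-1}w$. Otherwise there is an arrow $u_{s-1}\xrightarrow{\,i\,}u_s$, and the only term containing $u_{s-1}$ in the expansion (2.6) of $\partial_i(u_s^nw)$ is $\lambda_s(n)_s\,u_{s-1}u_s^{n-1}w$. In both cases this term is absent for $n=0$, while the monomials with $n\ge1$ give distinct monomials with nonzero coefficients. So $\partial_i$ yields a nontrivial relation of weight $\nu-\alpha_i$, a contradiction. ∎

Put $N_1=N_5=N_7=1$, and $N_s=\lambda_sN_{s-1}$ for $s=2,3,4,6$. We *define* a symmetric bilinear form on $V$ by declaring the ordered monomials orthogonal, with
$$\langle u,u\rangle=\prod_{s=1}^7(m_s)_s!\,N_s^{m_s}\neq0\qquad\text{for }u=u_1^{m_1}\cdots u_7^{m_7}.$$

**Proposition 2.3.** *For all $v,w\in V$, we have $\langle e_iv,w\rangle=\langle v,\partial_iw\rangle$.*

*Proof.* The form is multiplicative with respect to the factorization $y_1\cdots y_k\,e_i^nz$. Corresponding terms of (2.5) and (2.6) alter the same factor and no other. They also carry the same scalar, namely the eigenvalue of $\sigma_i$ on the preceding factors. It therefore suffices to check adjointness on a single factor.

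For $e_i^n$, this is the equality $\langle e_i^{n+1},e_i^{n+1}\rangle=(n+1)_p\langle e_i^n,e_i^n\rangle$ for an ordered monomial $e_i^{n+1}$. On a block of length one, both operators vanish. On a block $(a,b)=(u_{s-1},u_s)$, formulas (2.4) and $N_s=\lambda_sN_{s-1}$ show that the only nonzero matrix coefficients are
$$\big\langle\mathrm{ad}_i(a^{m+1}b^n),a^mb^{n+1}\big\rangle=t^m(m+1)_{s-1}!\,(n+1)_s!\,N_{s-1}^mN_s^{n+1}=\big\langle a^{m+1}b^n,\partial_i(a^mb^{n+1})\big\rangle .\qquad∎$$

## 3. Universal $R$-matrix

In this section we transpose Proposition 2.3 and carry the result into $U$. Let $y\mapsto y^+$ and $y\mapsto y^-$ be the algebra homomorphisms $V\to U$ that send $e_i$ to $E_i$ and to $F_i$. Then $u_s^+=E_{\beta_s}$ and $u_s^-=F_{\beta_s}$. We write $K_\nu=\prod K_i^{\nu_i}$.

### 3.1. Relations in $U_h(D_x)$

By Proposition 2.2, $V$ embeds in $V'=V\otimes\mathbb C((h))$. The weight spaces of $V'$ are finite-dimensional and mutually orthogonal, and the form is nondegenerate on each of them. Give $V'\otimes V'$ the product form, without signs.

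Let $\partial_i'$ be the adjoint of $y\mapsto ye_i$, and let $r:V'\to V'\otimes V'$ be the adjoint of the multiplication. By Proposition 2.3, the transposes of $\partial_j(ye_i)=\partial_j(y)e_i+\delta_{ij}\sigma_i(y)$ and of the rule (2.1) for $\partial_j$ are
$$\partial_i'(e_jy)=e_j\partial_i'(y)+\delta_{ij}\sigma_i(y),\qquad r(e_jy)=\sum\big(e_jv\otimes w+\sigma_j(v)\otimes e_jw\big),\tag{3.1}$$
where $r(y)=\sum v\otimes w$. Since $\partial_i'(1)=0$ and $r(1)=1\otimes1$, it follows that $\partial_i'V\subset V$ and $r(V)\subset V\otimes V$.

**Lemma 3.1.** *Let $y\in V$.*

(a) *If $y$ has weight $\nu+\alpha_i$, with $\nu\in Q$, then*
$$(q_i-q_i^{-1})[E_i,y^-]=K_i(\partial_iy)^--(-1)^{|\alpha_i||\nu|}(\partial_i'y)^-K_i^{-1}.$$

(b) *If $r(y)=\sum v\otimes w$, with $w$ of weight $\mathrm{wt}\,w$, then $\Delta(y^+)=\sum v^+K_{\mathrm{wt}\,w}\otimes w^+$.*

*Proof.* Both statements hold for $y=1$, and we pass from $y$ to $e_jy$. For (a), use
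$$F_jK_i=q^{(\alpha_i,\alpha_j)}K_iF_j,\qquad K_i^{-1}y^-=(-1)^{|\alpha_i||y|}(\sigma_iy)^-K_i^{-1}.$$
They show that $(q_i-q_i^{-1})[E_i,F_jy^-]$ equals
$$K_i\big(\delta_{ij}y+\chi(\alpha_i,\alpha_j)e_j\partial_iy\big)^--(-1)^{|\alpha_i||\nu+\alpha_j|}\big(\delta_{ij}\sigma_iy+e_j\partial_i'y\big)^-K_i^{-1}.$$
The two parentheses are $\partial_i(e_jy)$ and $\partial_i'(e_jy)$. For (b), multiply on the left by $E_j\otimes1+K_j\otimes E_j$ and compare with (3.1). ∎

### 3.2. Proof of Theorem 1.1

Write $R=\Theta C$, where $C$ is the last exponential. The matrix $B$ is symmetric and $BA=-\mathrm{diag}(d_1,d_2,d_3)$. Hence
$$C\,\Delta(E_i)=(E_i\otimes K_i^{-1}+1\otimes E_i)\,C,\qquad C\,(1\otimes F_i)=(K_i\otimes F_i)\,C.\tag{3.2}$$

**Expansion of $\Theta$.** For $\nu\in Q_+$, put
$$\kappa(\nu)=(-1)^{\nu_1(\nu_1-1)/2}(-\{1\})^{\nu_1+\nu_2}(-\{x\})^{\nu_3},$$
so that
$$\kappa(\mu+\nu)=(-1)^{|\mu||\nu|}\kappa(\mu)\kappa(\nu),\qquad\kappa(\alpha_i)=-(-1)^{|\alpha_i|}(q_i-q_i^{-1}).\tag{3.3}$$
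The following table shows that $\varphi_s=N_s/\kappa(\beta_s)$.

| $s$ | $N_s$ | $\kappa(\beta_s)$ |
|---|---|---|
| $1$ | $1$ | $-\{x\}$ |
| $2$ | $q^{-x}\{x\}$ | $\{1\}\{x\}$ |
| $3$ | $q^{-1-x}\{1\}\{x\}$ | $-\{1\}^2\{x\}$ |
| $4$ | $q^{-2-2x}\{1\}\{x\}\{1+x\}$ | $-\{1\}^3\{x\}$ |
| $5,7$ | $1$ | $-\{1\}$ |
| $6$ | $q^{-1}\{1\}$ | $\{1\}^2$ |

Let $\mathcal B_\nu$ be the set of ordered monomials of weight $\nu$, and let $u^*=u/\langle u,u\rangle\in V'$ be the dual basis. For $u=u_1^{m_1}\cdots u_7^{m_7}\in\mathcal B_\nu$, formula (3.3) gives
$$\kappa(\nu)u^*=\pm\frac{u}{\prod_s(m_s)_s!\,\varphi_s^{m_s}}\in h^{m_1+\dots+m_7}V,$$
with one minus sign for each pair of odd factors of $u$. The same signs appear when the product $\Theta$ is multiplied out in $U\hat\otimes U$. Therefore
$$\Theta=\sum_{\nu\in Q_+}\Theta_\nu,\qquad\Theta_\nu=\sum_{u\in\mathcal B_\nu}u^+\otimes\big(\kappa(\nu)u^*\big)^-,$$
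and the sum converges $h$-adically.

In terms of dual bases, Proposition 2.3 and the definitions of $\partial_i'$ and $r$ read
$$\sum_{u\in\mathcal B_{\nu+\alpha_i}}u\otimes\partial_iu^*=\sum_{v\in\mathcal B_\nu}e_iv\otimes v^*,\qquad\sum_{u\in\mathcal B_{\nu+\alpha_i}}u\otimes\partial_i'u^*=\sum_{v\in\mathcal B_\nu}ve_i\otimes v^*,\tag{3.4}$$
$$\sum_{u\in\mathcal B_\nu}r(u)\otimes u^*=\sum_{\mu+\mu'=\nu}\ \sum_{v\in\mathcal B_\mu,\,w\in\mathcal B_{\mu'}}v\otimes w\otimes v^*w^*.\tag{3.5}$$
For $u\in\mathcal B_{\nu+\alpha_i}$ we have $\kappa(\nu)u^*\in V$, because $\kappa(\nu+\alpha_i)u^*\in hV$ and $\kappa(\alpha_i)$ is $h$ times a unit. So, after multiplication by $\kappa(\nu)$, (3.4) and (3.5) are identities in tensor powers of the free module $V$. They may therefore be mapped to tensor powers of $U$.

**Relation (1.1) for $H_i$ and $E_i$.** It holds for $H_i$ because $R$ has total weight zero. For $\nu\in Q_+$, we apply (3.3), then Lemma 3.1(a) and (3.4):
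$$\begin{aligned}[1\otimes E_i,\Theta_{\nu+\alpha_i}]&=-\sum_{u\in\mathcal B_{\nu+\alpha_i}}u^+\otimes(q_i-q_i^{-1})\big[E_i,(\kappa(\nu)u^*)^-\big]\\&=-(E_i\otimes K_i)\,\Theta_\nu+\Theta_\nu\,(E_i\otimes K_i^{-1}).\end{aligned}$$
The remaining components $\Theta_\mu$, those with $\mu_i=0$, do not involve $F_i$, so they commute with $1\otimes E_i$. Summing, we obtain
$$(1\otimes E_i+E_i\otimes K_i)\,\Theta=\Theta\,(1\otimes E_i+E_i\otimes K_i^{-1}).$$
By (3.2), this is $\tau\Delta(E_i)\,R=R\,\Delta(E_i)$.

**The first relation of (1.2).** Lemma 3.1(b), (3.5) and (3.3) give
$$(\Delta\otimes\mathrm{id})\Theta=\sum_{\mu,\mu'}(\Theta_\mu)_{13}\,(K_{\mu'}\otimes\Theta_{\mu'})=\Theta_{13}\,C_{13}\Theta_{23}C_{13}^{-1},$$
where the last equality comes from (3.2). The $H_i$ are primitive, so $(\Delta\otimes\mathrm{id})C=C_{13}C_{23}$. Multiplying the two equalities gives $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$.

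**The remaining relations.** The defining relations of $U$ are preserved by
$$\omega(E_i)=F_i,\qquad\omega(F_i)=(-1)^{|\alpha_i|}E_i,\qquad\omega(H_i)=-H_i,$$
so $\omega$ is an automorphism of the superalgebra $U$. The algebra automorphism $\Omega=\tau\circ(\omega\otimes\omega)$ of $U\hat\otimes U$ commutes with $\tau$, and one checks on generators that $\Omega\Delta=\Delta\omega$. It fixes $C$ and each $u^+\otimes u^-$, hence it fixes $R$.

Applying $\Omega$ to (1.1) for $E_i$ gives (1.1) for $F_i$. Thus (1.1) holds on generators, and so on $U$.

Finally, apply to the first relation of (1.2) the automorphism $\omega^{\otimes3}$ followed by the signed reversal of the three factors. It takes $(\Delta\otimes\mathrm{id})R$, $R_{13}$ and $R_{23}$ to $(\mathrm{id}\otimes\Delta)R$, $R_{13}$ and $R_{12}$. This gives the second relation of (1.2) and completes the proof. ∎
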